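\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\def\Cscr{\mathcal C}
\def\Fscr{\mathcal F}
\def\Lscr{\mathcal L}
\def\Mscr{\mathcal M}
\def\Oscr{\mathcal O}
\def\Sscr{\mathcal S}
\def\Vscr{\mathcal V}
\def\Zscr{\mathcal Z}
\def\EE{\mathbb E}
\def\FF{\mathbb F}
\def\HH{\mathbb H}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\ZZ{\mathbb Z}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

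\title[Weight reduction for mod $p$ automorphic forms]{Weight reduction for mod $p$ automorphic forms on Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A mod $p$ modular eigenform has, up to twist, the Hecke eigenvalues of a form of weight at most $p+1$. We prove an analogue for the coherent cohomology, in all degrees, of Shimura varieties of Hodge type: every eigensystem occurs in an explicit finite set of weights whose size is linear in $p$. For compact Shimura varieties and for those of PEL type A or C, and for $p$ above an explicit bound, we deduce that every eigensystem in cuspidal coherent cohomology lifts to a holomorphic cusp form of weight $O(p)$.
\end{abstract}
\maketitle

\section{Introduction}
Modular forms mod $p$ exist in infinitely many weights, but in a given level they carry only finitely many systems of Hecke eigenvalues. More precisely, after a twist by a power of the cyclotomic character every such system occurs in weight at most $p+1$. This \emph{weight reduction theorem} goes back to Serre and Tate (see \cite{AshStevens,Edixhoven,Jochnowitz}) and it underlies the weight part of Serre's conjecture.

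\medskip

For a general reductive group $G$ there are two kinds of mod $p$ cohomology for which one may ask the same question. For Betti cohomology the answer is immediate, since the coefficients are representations of the finite group $G(\FF_p)$. One filters them by irreducible ones, the \emph{Serre weights}, whose highest weights have size $O(p)$. For coherent cohomology of a Shimura variety the coefficients are algebraic representations of a Levi subgroup $L\subset G$. Infinitely many of these are irreducible, so the argument does not apply. Moreover a coherent class of irregular weight need not have any direct counterpart in Betti cohomology, and it need not lift to characteristic zero.

\medskip

The qualitative side of the problem is well understood. For $H^0$, finiteness of the set of eigensystems follows from a comparison with algebraic modular forms, due to Ghitza \cite{Ghitza} in the Siegel case and to Terakado and Yu \cite{TerakadoYu} for Hodge type. Using generalized Hasse invariants, Emerton, Reduzzi and Xiao \cite{ERX}, Boxer \cite{Boxer}, and Goldring and Koskivirta \cite{GK} showed that eigensystems in higher cohomology also occur in $H^0$. The new weight is chosen large enough for Serre vanishing to apply, and it is not explicit.

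Explicit results have relied on theta operators and concern particular groups. See \cite{DiamondSasaki} for Hilbert modular forms, and \cite{Yamauchi} for $H^0$ in the case of $\GSp_4$, with a bound which is not linear in $p$. Our aim is a linear bound for all Shimura varieties of Hodge type and all cohomological degrees.

\medskip

The weights which we need form a set $\Omega$, the \emph{window}. It is defined in \S\ref{sec:window}. If the derived group of $G$ is simply connected, then up to a convention on the boundary it consists of the $L$-dominant weights which are Weyl conjugate to a weight $\lambda$ with
\[
0\le \la\lambda,\alpha^\vee\ra\le p\qquad\text{for all simple roots $\alpha$.}
\]
It gives rise to finitely many automorphic bundles $\Vscr(\nu)$, counted together with their Hecke action.

\begin{example}\label{ex:siegel}
Let $G=\GSp_{2g}$. A weight is a sequence $k_1\ge\cdots\ge k_g$ together with a twist by a power of the similitude character. If it lies in $\Omega$ then the numbers $0,|k_1|,\ldots,|k_g|$, arranged in increasing order, have gaps at most $p$. In particular $|k_i|\le gp$. For $g=1$ the window consists of $2p$ consecutive weights. We will see that it may be translated, say to $2-p\le k\le p+1$. Together with Serre duality this gives back the classical theorem.
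\end{example}

\begin{theorem}\label{th:main}
Let $S$ be the reduction, at an odd prime $p$ of hyperspecial level, of a smooth toroidal compactification of a Shimura variety of Hodge type. Let $D$ be its boundary.
\begin{enumerate}
\item A Hecke eigensystem which occurs in $H^\ast(S,\Vscr(\lambda))$ for some $\lambda$ occurs in $H^\ast(S,\Vscr(\nu))$ for some $\nu\in\Omega$. The same holds for the cuspidal cohomology $H^\ast(S,\Vscr(\lambda)(-D))$.
\item Assume that the Shimura variety is compact or of PEL type A or C, and that $p$ exceeds an explicit bound. Then an eigensystem which occurs in cuspidal cohomology is the reduction of the eigensystem of a holomorphic cusp form whose weight, modulo characters of $G$, is $O(p)$. The implied constant is explicit and independent of the level.
\end{enumerate}
\end{theorem}

The constants are given in Proposition \ref{prop:main}. In the setting of Example \ref{ex:siegel} they yield, for $p>g^2$ and up to twist, a Siegel cusp form in characteristic zero with
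\begin{equation}\label{eq:siegel}
g(2g+3)\le k_g\le\cdots\le k_1\le g(2p+2g+3).
\end{equation}
We also obtain a polynomial bound for the number of eigensystems (Corollary \ref{cor:count}).

\medskip

The proof uses neither theta operators nor Hasse invariants. A representation $V$ of $G$ gives a vector bundle on $S$ with two filtrations, the Hodge filtration and the conjugate filtration. The weights of the second are those of the Frobenius twist of $V$. For a weight outside $\Omega$ we tensor such a bundle with an automorphic bundle so that the given weight becomes the unique largest one in the two filtrations. It can then be eliminated.

The relation between the two filtrations was used by van der Geer \cite{vdG} for Chern classes and by Cooper \cite{Cooper} in $K$-theory. The shape of $\Omega$ is modelled on Steinberg's basis \cite{Steinberg}, whose categorical version for flag varieties is found in \cite{Ananyevskiy,SvdK}. Eliminating extremal weights until one reaches a slightly shifted bounded region is a technique from invariant theory \cite{SVdB,HLSam}.

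\medskip

Theorem \ref{th:main} has some limitations. Part (1) does not preserve the cohomological degree. The constant in (2) is not optimal: for modular curves we lose a factor of about two. Finally, we do not determine in which weights a given eigensystem occurs.

\section{Notation and conventions}\label{sec:notation}
We put $\FF=\overline{\FF}_p$ and we let $\Oscr$ be its ring of Witt vectors. Let $G$ be a connected reductive group over $\FF_p$, viewed as a group over $\FF$ with Frobenius isogeny $\varphi:G\to G$. We fix a $\varphi$-stable maximal torus and Borel subgroup $T\subset B$. The roots are denoted by $\Phi$, and $\Phi^+$ consists of those which do not occur in $B$. We write $\Delta$ for the simple roots, $W$ for the Weyl group and $2\rho$ for the sum of the positive roots. On the character group $X(T)$ we have $\varphi^\ast=p\sigma$, where $\sigma$ is an automorphism of finite order of the based root datum. The group $X(G)\subset X(T)$ is the annihilator of the coroots.

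For $\alpha\in\Delta$ we choose $\varpi_\alpha\in X(T)$ which is orthogonal to the simple coroots other than $\alpha^\vee$ and satisfies $n_\alpha:=\la\varpi_\alpha,\alpha^\vee\ra>0$. If the derived group of $G$ is simply connected we take $n_\alpha=1$.

Let $L$ be the centralizer of a cocharacter $\mu$ of $T$. It has Weyl group $W_L$, Borel subgroup $B_L=B\cap L$ and positive roots $\Phi_L^+$ with sum $2\rho_L$. Representations are finite dimensional. For an $L$-dominant $\nu\in X(T)$ we put $\nabla(\nu)=\Ind_{B_L}^L\nu$ and we let $\Lambda(\nu)$ be its simple socle. In both modules $\nu$ has multiplicity one and all weights lie in the convex hull $\conv(W_L\nu)$ \cite[II.2]{Jantzen}.

Suppose that a set $\TT$ of operators acts on an $\FF$-vector space. We say that $\theta:\TT\to\FF$ \emph{occurs} in this space if there is a one-dimensional subquotient on which $\TT$ acts through $\theta$. If $\theta$ occurs in the middle term of an exact sequence $A'\to A\to A''$ then it occurs in $A'$ or in $A''$. For commuting operators on a finite dimensional space, $\theta$ occurs if and only if there is an eigenvector with eigenvalues $\theta$.

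\section{Zips and Hecke operators}
\subsection{Definitions}
Let $P,P^-$ be the two opposite parabolic subgroups with Levi subgroup $L$ defined by $\mu$, and put $Q=\varphi(P^-)$. Write $U_P,U_Q$ for the unipotent radicals.

\begin{definition}[\cite{PWZ}]
A \emph{$G$-zip} on an $\FF$-scheme consists of a $G$-torsor $I$, reductions $I_P$ and $I_Q$ of $I$ to $P$ and $Q$, and an isomorphism between $I_Q/U_Q$ and the pushout of $I_P/U_P$ along $\varphi:L\to\varphi(L)$. The stack of $G$-zips is denoted by $\Zscr$.
\end{definition}

A representation $N$ of $L$ gives a vector bundle $\Vscr(N)=(I_P/U_P)\times^LN$ on $\Zscr$, and $\Vscr$ is an exact tensor functor. We abbreviate $\Vscr(\nabla(\nu))$ to $\Vscr(\nu)$, and we use the same notation for pullbacks of these bundles.

\begin{lemma}\label{lem:two}
Let $V$ be a representation of $G$ and $N$ a representation of $L$. There is a vector bundle on $\Zscr$ with two filtrations by subbundles. The subquotients of the first are the $\Vscr(\Lambda)$, where $\Lambda$ runs, with multiplicity, through the composition factors of the $L$-module $N\otimes V$. Those of the second are obtained in the same way from $N\otimes\varphi^\ast V$.
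\end{lemma}
\begin{proof}
We have $I\times^GV=I_P\times^PV=I_Q\times^QV$. Filter $V$ by a composition series over $P$, respectively $Q$. The unipotent radicals act trivially on the factors. So in the first case the subquotients of $I\times^GV$ are the $\Vscr(V')$, with $V'$ a composition factor of $V|_L$. In the second case they are the $\Vscr(\varphi^\ast V'')$, with $V''$ a composition factor of $V|_{\varphi(L)}$. Tensor with $\Vscr(N)$ and refine both filtrations.
\end{proof}

If $V$ is a character $\chi$ we find $\Vscr(\chi)\cong\Vscr(p\sigma\chi)$. Hence up to isomorphism $\Vscr(\nu)$ depends only on $\nu$ modulo
\[
\Gamma=(p\sigma-1)X(G).
\]
Since $\sigma$ has finite order, $\Gamma$ has finite index in $X(G)$, at most $(p+1)^{\operatorname{rk}X(G)}$. In particular $\Vscr(\chi)$ is a torsion line bundle for $\chi\in X(G)$.

\subsection{Hecke operators}\label{sec:hecke}
Let $X$ be a scheme of finite type over $\FF$ with a morphism $\zeta:X\to\Zscr$ and a line bundle $\Mscr$. By a \emph{Hecke operator} for $(X,\Mscr)$ we mean a pair of morphisms of finite type $a,b:X'\to X$, together with an isomorphism $\zeta a\cong\zeta b$ and a morphism $Rb_\ast a^\ast\Mscr\to\Mscr$. For a vector bundle $\Fscr$ on $\Zscr$, pullback along $a$ and the projection formula for $b$ give
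\[
R\Gamma(X,\zeta^\ast\Fscr\otimes\Mscr)\to
R\Gamma(X,\zeta^\ast\Fscr\otimes Rb_\ast a^\ast\Mscr)\to
R\Gamma(X,\zeta^\ast\Fscr\otimes\Mscr).
\]
These are morphisms of exact functors in $\Fscr$. Thus Hecke operators commute with the maps in the long exact sequence attached to a short exact sequence of vector bundles on $\Zscr$.

\subsection{Shimura varieties}\label{sec:shimura}
Consider a Shimura variety of Hodge type, of neat level which is hyperspecial at the odd prime $p$. Its group has a reductive model over $\ZZ_p$ with special fibre $G$, and $\mu$ represents the Hodge cocharacter. We fix a Hodge embedding into $\GSp_{2g}$ which is a closed immersion over $\ZZ_p$. Let $\TT$ be the spherical Hecke algebra away from $p$ and the level. We use the following known facts.

\begin{enumerate}
\item[(S1)] There is a smooth integral model over $\Oscr$ \cite{Kisin}. For suitable cone decompositions it has a smooth projective toroidal compactification $\Sscr$, whose boundary $D$ is a relative simple normal crossing divisor. The principal $P$-bundle defined by the Hodge filtration extends to $\Sscr$ \cite{Madapusi}. So the bundles $\Vscr(\nu)$ are defined on $\Sscr$. On the generic fibre they are the canonical extensions of the automorphic bundles, and the sections of $\Vscr(\nu)(-D)$ are the holomorphic cusp forms of weight $\nu$ \cite{Harris}.
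\item[(S2)] On the special fibre $S$ this $P$-bundle is part of a $G$-zip \cite{Zhang}, \cite[\S6]{GK}. The algebra $\TT$ acts on the cohomology of $\Vscr(\nu)$ and $\Vscr(\nu)(-D)$, compatibly with reduction mod $p$. On $S$ the double cosets act by operators as in \S\ref{sec:hecke}, with $\Mscr=\Oscr_S$ or $\Oscr_S(-D)$ and with $Rb_\ast a^\ast\Mscr\to\Mscr$ given by the trace \cite[\S8]{GK}.
\item[(S3)] Let $H$ be the faithful $2g$-dimensional representation of $G$ whose associated bundle $\HH$ extends the first de Rham cohomology of the universal abelian scheme. Let $E\subset H$ be the $P$-stable Lagrangian subspace, so that $\EE=\Vscr(E)$ is the Hodge bundle. The zip structure provides on $S$ an exact sequence and a surjection
\begin{equation}\label{eq:hodge}
0\to\EE\to\HH\to\EE^\vee\otimes\Vscr(c)\to0,\qquad \HH\twoheadrightarrow\EE^{(p)}.
\end{equation}
Here $c\in X(G)$ is the similitude character of $H$, and $(-)^{(p)}$ is pullback by the absolute Frobenius.
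\item[(S4)] We have $\dim S=\dim G/P$. The canonical bundle of $S$ is $\Vscr(\kappa_0)(-D)$, where $\kappa_0$ is the sum of the roots of $U_P$.\footnote{On the generic fibre this is \cite[Proposition 3.4]{Mumford}. It extends to $\Sscr$ because a line bundle on a smooth proper $\Oscr$-scheme which is trivial on the generic fibre is trivial.}
\end{enumerate}

We put $\delta=\det E\in X(L)$ and $\omega=\Vscr(\delta)$. For lifting to characteristic zero we need a further condition, which also appears in \cite{GK}.
\begin{enumerate}
\item[(A)] There is an effective divisor $D'$ supported on $D$ such that $\omega^{n}(-D')$ is ample on $S$ for all $n\gg0$.
\end{enumerate}
If the Shimura variety is compact then $\omega$ is ample and (A) holds with $D'=0$. For PEL types A and C it holds for projective cone decompositions \cite[Theorem 7.3.3.4]{Lan}, and these are the ones understood in Theorem \ref{th:main}(2).

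\section{The window associated to a cocharacter}\label{sec:window}
Fix an irrational number $\varepsilon>0$ such that $\varepsilon|\la\rho,\gamma^\vee\ra|<1$ for all $\gamma\in\Phi$. For $\nu\in X(T)$ the numbers $\la\nu+\varepsilon\rho,\gamma^\vee\ra$ are not integers. So there is a unique $w_\nu\in W$ such that $w_\nu^{-1}(\nu+\varepsilon\rho)$ is strictly dominant.

\begin{definition}
The \emph{window} $\Omega$ is the set of $L$-dominant $\nu\in X(T)$ such that
\[
\la w_\nu^{-1}(\nu+\varepsilon\rho),\alpha^\vee\ra<pn_\alpha\qquad\text{for all }\alpha\in\Delta.
\]
\end{definition}

The weight $\nu$ is $L$-dominant if and only if $w_\nu^{-1}\Phi_L^+\subset\Phi^+$. Hence the elements of $\Omega$ are, without repetition, the $w\lambda$ with $w^{-1}\Phi_L^+\subset\Phi^+$, $\lambda\in X(T)$ and
\begin{equation}\label{eq:box}
\la\lambda,\alpha^\vee\ra\in
\begin{cases}
[0,pn_\alpha-1]&\text{if }w\alpha\in\Phi^+,\\
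[1,pn_\alpha]&\text{otherwise}
\end{cases}
\end{equation}
for all $\alpha\in\Delta$. So $\Omega$ is independent of $\varepsilon$ and invariant under translation by $X(G)$, and
\begin{equation}\label{eq:count}
|\Omega/\Gamma|\le |W/W_L|\cdot|X(G)/\Gamma|\cdot\prod_{\alpha\in\Delta}pn_\alpha.
\end{equation}
Equality holds if the derived group is simply connected.

\medskip

In the setting of \S\ref{sec:shimura} we measure weights as follows. Let $\beta_1,\ldots,\beta_g$ be the weights of $E$ and put $\mathfrak a=X(T)_\RR/X(G)_\RR$. The weights of $H$ have images $\pm\beta_i$ in $\mathfrak a$, and these span $\mathfrak a$. So $\sum_i\beta_i^2$ is a positive definite, $W$-invariant, rational quadratic form on $\mathfrak a^\ast$. Let $(-,-)$ be the dual inner product on $\mathfrak a$. By construction
\begin{equation}\label{eq:frame}
\nu\equiv\sum_i(\nu,\beta_i)\beta_i\mod X(G)_\RR.
\end{equation}
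We define a $W$-invariant seminorm on $X(T)_\RR$ and a constant by
\[
\|\nu\|=\max_i|(\nu,\beta_i)|,\qquad R=\Bigl\|\sum_{\alpha\in\Delta}\varpi_\alpha\Bigr\|.
\]
For $\GSp_{2g}$ we have $\|\nu\|=\max_i|k_i|$ and $R=g$.

\begin{lemma}\label{lem:norm}
If $\nu\in\Omega$ then $\|\nu\|\le pR$. The weight $\kappa=\kappa_0-2\rho_L$ satisfies $\|\kappa\|\le2R$.
\end{lemma}
\begin{proof}
Let $\beta$ be a weight of $H$ and $\beta^+$ its dominant conjugate. We have $(\varpi_\alpha,\beta^+)\ge0$ and $\sum_\alpha(\varpi_\alpha,\beta^+)\le R$. Write $\nu=w\lambda$ as in \eqref{eq:box}. In $\mathfrak a$ we have $\lambda=\sum_\alpha t_\alpha\varpi_\alpha$ with $0\le t_\alpha\le p$, and hence $(\nu,\beta)\le(\lambda,\beta^+)\le pR$.

The weight $\kappa$ is a sum of roots, one from each pair $\pm\gamma$. So
\[
(\kappa,\beta)\le\sum_{\gamma\in\Phi^+}|(\gamma,\beta)|=(2\rho,\beta^+)=2\sum_\alpha(\varpi_\alpha,\beta^+)/n_\alpha\le2R.\qedhere
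\]
\end{proof}

\section{Weight reduction on Shimura varieties of Hodge type}
\subsection{Main result}
We keep the notation of \S\ref{sec:shimura} and \S\ref{sec:window}, and we put $d=|\Phi^+|$.

\begin{proposition}\label{prop:main}
Let $\theta:\TT\to\FF$ be an eigensystem.
\begin{enumerate}
\item Let $\Mscr$ be $\Oscr_S$ or $\Oscr_S(-D)$. Assume that $\theta$ occurs in $H^\ast(S,\Vscr(N)\otimes\Mscr)$ for some representation $N$ of $L$. Then for every $\chi\in X(L)$ there is a $\nu\in\Omega$ such that $\theta$ occurs in $H^\ast(S,\Vscr(\nu+\chi)\otimes\Mscr)$.
\item Assume that {\rm(A)} holds, that $p>d$ and that $p\ge g$. Let $m$ be any integer with
\begin{equation}\label{eq:m}
m>\frac{p+g-1}{p-g+1}\,(p+2)R.
\end{equation}
If $\theta$ occurs in $H^\ast(S,\Vscr(N)(-D))$ for some $N$, then it occurs in
\[
H^0(S,\Vscr(\nu+m\delta)(-D))
\]
for some $\nu\in\Omega$. Moreover it is the reduction of the eigensystem of a cusp form of weight $\nu+m\delta$, of the same level, in characteristic zero.
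\end{enumerate}
\end{proposition}

For the least such $m$ we have $\|\nu+m\delta\|\le pR+m\|\delta\|=O(p)$, so Theorem \ref{th:main} follows.

\begin{example}
For $\GSp_{2g}$ we have $d=g^2$ and $\delta=(1,\ldots,1)$. If $p>g^2$ then
\[
\frac{(p+g-1)(p+2)}{p-g+1}=p+2g+\frac{2(g^2-1)}{p-g+1}<p+2g+3.
\]
So we may take $m=g(p+2g+3)$. As $\|\nu\|\le gp$, this gives \eqref{eq:siegel}.
\end{example}

\begin{remark}
The proof of (1) applies to any pair $(X,\Mscr)$ with any set of Hecke operators as in \S\ref{sec:hecke}. Examples are the open Shimura variety and its Ekedahl--Oort strata.
\end{remark}

\subsection{Generation}
We say that a class $\Cscr$ of vector bundles on $\Zscr$ is \emph{saturated} if it contains $0$ and if, whenever it contains two terms of a short exact sequence of vector bundles, it contains the third. Such a class is closed under isomorphism. If a filtered bundle and all but one of its subquotients lie in $\Cscr$, then so does the remaining subquotient.

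\begin{proposition}\label{prop:generation}
A saturated class $\Cscr$ which contains $\Vscr(\nu)$ for all $\nu\in\Omega$ contains $\Vscr(N)$ for every representation $N$ of $L$.
\end{proposition}
\begin{proof}
It suffices to treat $N=\Lambda(\nu)$. We use induction on
\begin{equation}\label{eq:height}
h_\varepsilon(\nu)=\sum_{\gamma\in\Phi^+}|\la\nu+\varepsilon\rho,\gamma^\vee\ra|.
\end{equation}
This is legitimate, since the values of $h_\varepsilon$ on $X(T)$ are non-negative and lie in finitely many cosets of $\ZZ$. Call $\Lambda(\xi)$ \emph{smaller} if $h_\varepsilon(\xi)<h_\varepsilon(\nu)$. By induction the bundles attached to smaller simple modules lie in $\Cscr$.

Assume $\nu\in\Omega$. By Proposition \ref{prop:extremal}(1) below the composition factors of $\nabla(\nu)$ are $\Lambda(\nu)$, once, and smaller ones. As $\Vscr(\nu)\in\Cscr$ we get $\Vscr(\Lambda(\nu))\in\Cscr$.

Assume $\nu\notin\Omega$. Take $\nu'$ and $V$ from Proposition \ref{prop:extremal}(2), and let $\Fscr$ be the bundle which Lemma \ref{lem:two} attaches to $V$ and $\Lambda(\nu')$. All subquotients of the first filtration come from smaller modules, so $\Fscr\in\Cscr$. The same is true for the second filtration, except for a single subquotient $\Vscr(\Lambda(\nu))$. Hence this one lies in $\Cscr$ as well.
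\end{proof}

\begin{remark}
If the derived group is simply connected then the relations of Lemma \ref{lem:two} do not allow us to shrink $\Omega/\Gamma$ any further. To see this let $K(G)\subset K(L)$ be the representation rings, and let $J\subset K(G)$ be the ideal generated by the elements $[V]-[\varphi^\ast V]$. The induction above shows that the $[\nabla(\nu)]$, $\nu\in\Omega/\Gamma$, span $K(L)/JK(L)$.

Now $K(L)$ is free of rank $|W/W_L|$ over $K(G)$ \cite{Steinberg}. Moreover $K(G)/J$ surjects onto the Grothendieck group of $\FF$-representations of $G(\FF_p)$, which has rank $p^{|\Delta|}|X(G)/\Gamma|$ \cite[Appendix]{Herzig}. Comparing with \eqref{eq:count} we find that the $[\nabla(\nu)]$ form a basis. Thus $|\Omega/\Gamma|$ is $|W/W_L|$ times the number of Serre weights.
\end{remark}

\subsection{Slopes}
Let $\pi:Y=(I_P/U_P)/B_L\to S$ be the flag bundle. It is smooth and projective of dimension $d$. A character $\nu$ of $B_L$ gives a line bundle $\Lscr(\nu)$ on $Y$, which is $\pi$-ample if $\nu$ is strictly $L$-dominant. We need a lower bound for its degree on curves. Positivity results of this kind for Siegel varieties are due to Alexandre \cite{Alexandre}. The following elementary estimates suffice for us.

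\begin{lemma}\label{lem:slope}
Assume $p\ge g$. Let $C\to S$ be a morphism from a smooth projective connected curve and put $e=\deg\omega_C$. Then $e\ge0$, and every non-zero quotient bundle of $\EE_C$ has slope at least $-e/(p-g+1)$.
\end{lemma}
\begin{proof}
Let $s_1\ge\cdots\ge s_g$ be the Harder--Narasimhan slopes of $\EE_C$, with multiplicity. Their sum is $e$. If $s_g\ge0$ we are done, so assume $s_g<0$.

As $\Vscr(c)$ is torsion, the exact sequence in \eqref{eq:hodge} shows that every non-zero quotient bundle of $\HH_C$ has slope at least $\min(s_g,-s_1)$. The surjection in \eqref{eq:hodge} provides a quotient of slope $ps_g$. Since $ps_g<s_g$ we must have $ps_g\ge-s_1$. Therefore
\[
e\ge s_1+(g-1)s_g\ge(p-g+1)(-s_g),
\]
which gives both claims.
\end{proof}

\begin{lemma}\label{lem:nef}
Assume $p\ge g$. Let $\nu$ be $L$-dominant and let $t$ be a rational number with $t\ge\frac{p+g-1}{p-g+1}\|\nu\|$. Then the $\QQ$-line bundle $\Lscr(\nu)\otimes\pi^\ast\omega^t$ is nef.
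\end{lemma}
\begin{proof}
Put $a_i=(\nu,\beta_i)$ and number the weights so that $a_1\ge\cdots\ge a_g$. By \eqref{eq:frame}
\[
\nu\equiv a_g\delta+\sum_{j<g}(a_j-a_{j+1})(\beta_1+\cdots+\beta_j)\mod X(G)_\QQ.
\]
Suppose $a_j>a_{j+1}$. The roots $\gamma$ of $B_L$ satisfy $(\nu,\gamma)\le0$, so the weight spaces of $\beta_{j+1},\ldots,\beta_g$ span a $B_L$-submodule of $E$. Hence $\Lscr(\beta_1+\cdots+\beta_j)$ is the determinant of a quotient bundle of $\pi^\ast\EE$ of rank $j$.

Let $C\to Y$ be a morphism from a smooth projective connected curve and put $e=\deg\omega_C$. Characters of $G$ have degree zero on $C$. So Lemma \ref{lem:slope} gives
\begin{align*}
\deg\Lscr(\nu)_C&\ge a_ge-\sum_{j<g}(a_j-a_{j+1})\frac{je}{p-g+1}\\
&\ge-\Bigl(1+\frac{2(g-1)}{p-g+1}\Bigr)\|\nu\|e\ \ge\ -te.\qedhere
\end{align*}
\end{proof}

\subsection{Vanishing}
As in the work of Lan and Suh \cite{LanSuh}, we obtain vanishing from the method of Deligne and Illusie. We use it in the following form.

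\begin{theorem}[{\cite[Corollary 3.8]{Hara}}]\label{th:hara}
Let $Z$ be a smooth projective variety over $\FF$ of dimension less than $p$, with a simple normal crossing divisor $D_Z$. Assume that the pair lifts to $\Oscr/p^2$. Let $A$ be an ample $\QQ$-divisor whose fractional part is supported on $D_Z$. Then $H^i(Z,K_Z+\lceil A\rceil)=0$ for $i>0$.
\end{theorem}

\begin{proposition}\label{prop:vanishing}
Assume {\rm(A)}, $p>d$, $p\ge g$ and \eqref{eq:m}. Then for $\nu\in\Omega$ and $i>0$ we have $H^i(S,\Vscr(\nu+m\delta)(-D))=0$.
\end{proposition}
\begin{proof}
The relative canonical bundle of $\pi$ is $\Lscr(-2\rho_L)$. So by (S4) the canonical bundle of $Y$ is $\Lscr(\kappa)(-\pi^\ast D)$. Let $A_0$ be a divisor on $Y$ with line bundle $\Lscr(\nu-\kappa)\otimes\pi^\ast\omega^m$. By Kempf's vanishing theorem \cite[II.4.5]{Jantzen} we have $R\pi_\ast\Lscr(\nu)=\Vscr(\nu)$, and hence
\[
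H^i(S,\Vscr(\nu+m\delta)(-D))=H^i(Y,K_Y+A_0).
\]

Let $t<m$ be the right-hand side of \eqref{eq:m}. By Lemma \ref{lem:norm} we have $\|\nu-\kappa\|\le(p+2)R$. Moreover $\nu-\kappa=\nu-\kappa_0+2\rho_L$ is strictly $L$-dominant. So by Lemma \ref{lem:nef} the class $A_1$ of $\Lscr(\nu-\kappa)\otimes\pi^\ast\omega^t$ is nef and $\pi$-ample. By (A) the class $A_2=(m-t)c_1(\omega)-\eta D'$ is ample on $S$ for all sufficiently small rational $\eta>0$.

The class $A_1+n\pi^\ast A_2$ is ample for $n\gg0$. Adding the nef class $(n-1)A_1$ we see that
\[
A=A_0-\eta\pi^\ast D'\equiv A_1+\pi^\ast A_2
\]
is ample. For small $\eta$ we have $\lceil A\rceil=A_0$. By (S1) the pair $(Y,\pi^{-1}D)$ lifts to $\Oscr$. Now apply Theorem \ref{th:hara} to the connected components of $Y$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
\begin{enumerate}
\item Let $\Cscr$ be the class of vector bundles $\Fscr$ on $\Zscr$ such that $\theta$ does not occur in $H^\ast(S,\zeta^\ast\Fscr\otimes\Vscr(\chi)\otimes\Mscr)$. By \S\ref{sec:hecke} and (S2) it is saturated. If the conclusion fails then $\Cscr$ contains $\Vscr(\nu)$ for all $\nu\in\Omega$. By Proposition \ref{prop:generation} it then contains $\Vscr(N\otimes\chi^{-1})$, contrary to the hypothesis.

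\item The first claim follows from (1), with $\chi=m\delta$, and Proposition \ref{prop:vanishing}. Let $M$ be the finite free $\Oscr$-module $H^0(\Sscr,\Vscr(\nu+m\delta)(-D))$. Since $H^1$ vanishes on the special fibre, we have a $\TT$-equivariant isomorphism
\[
M/pM\cong H^0(S,\Vscr(\nu+m\delta)(-D)).
\]
So $\theta$ is the eigensystem of a non-zero vector of $M/pM$. By the Deligne--Serre lemma \cite[Lemme 6.11]{DeligneSerre}, after a finite extension of $\Oscr$ there is an eigenvector in $M$ whose eigenvalues reduce to $\theta$. By (S1) it is a cusp form.\qed
\end{enumerate}

\begin{remark}
If the Shimura variety is compact then the conclusion of (2) holds for every odd $p$, provided that \eqref{eq:m} is replaced by $m\gg0$. Indeed $\omega$ is ample and $\Omega/\Gamma$ is finite, so Serre vanishing can take the place of Proposition \ref{prop:vanishing}.
\end{remark}

\subsection{Counting eigensystems}
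\begin{corollary}\label{cor:count}
Fix a Shimura variety of Hodge type, including its level and cone decomposition, and let $p$ run through the primes of hyperspecial level for which {\rm(A)} holds. The number of eigensystems which occur in $H^i(S,\Vscr(N)(-D))$ for some $i$ and $N$ is $O(p^{\dim B})$.
\end{corollary}
\begin{proof}
Discarding finitely many $p$, we may use a single Hodge embedding and a single value of $R$, and we may apply Proposition \ref{prop:main}(2) with $m=O(p)$. By Proposition \ref{prop:vanishing} the number of eigensystems is then at most
\[
\sum_{\nu\in\Omega/\Gamma}\chi\bigl(Y,\Lscr(\nu+m\delta)(-\pi^\ast D)\bigr).
\]
By \eqref{eq:count} there are $O(p^{\dim T})$ terms. Each may be computed on the complex fibre, which does not depend on $p$. By Riemann--Roch it is a polynomial of degree at most $d$ in the weight. It depends only on the image of the weight in $\mathfrak a$, because characters of $G$ give torsion line bundles on $S$. As $\|\nu+m\delta\|=O(p)$, each term is $O(p^d)$. Finally $\dim T+d=\dim B$.
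\end{proof}

For $\GL_2$ this is the bound $O(p^3)$ which follows from the classical theorem.

\appendix
\section{Extremal weights}
This appendix contains the statement about weights on which the induction in Proposition \ref{prop:generation} rests. It involves only the data of \S\ref{sec:notation}, the window $\Omega$ and the function $h_\varepsilon$ from \eqref{eq:height}.

\subsection{Main result}
\begin{proposition}\label{prop:extremal}
Let $\nu\in X(T)$ be $L$-dominant.
\begin{enumerate}
\item Every weight $\xi\ne\nu$ of $\nabla(\nu)$ satisfies $h_\varepsilon(\xi)<h_\varepsilon(\nu)$.
\item If $\nu\notin\Omega$ then there are an $L$-dominant weight $\nu'$ and a representation $V$ of $G$ with the following properties.
\begin{enumerate}
\item All composition factors $\Lambda(\xi)$ of $\Lambda(\nu')\otimes V$ satisfy $h_\varepsilon(\xi)<h_\varepsilon(\nu)$.
\item $\Lambda(\nu)$ is a composition factor of $\Lambda(\nu')\otimes\varphi^\ast V$ of multiplicity one, and all other composition factors $\Lambda(\xi)$ satisfy $h_\varepsilon(\xi)<h_\varepsilon(\nu)$.
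\end{enumerate}
\end{enumerate}
\end{proposition}

\subsection{Some convex geometry}
For $x\in X(T)_\RR$ put
\[
h(x)=\sum_{\gamma\in\Phi^+}|\la x,\gamma^\vee\ra|,
\]
so that $h_\varepsilon(\nu)=h(\nu+\varepsilon\rho)$. This is the support function of the zonotope $\sum_{\gamma\in\Phi^+}[-\gamma^\vee,\gamma^\vee]$. It is invariant under $W$ and $\sigma$.

\begin{lemma}\label{lem:convex}
Let $x,y\in X(T)_\RR$.
\begin{enumerate}
\item We have $h(x+y)\le h(x)+h(y)$. If $x$ lies in an open Weyl chamber, then equality holds if and only if $y$ lies in the closure of that chamber.
\item If $y\in\conv(Wx)$ then $h(y)\le h(x)$, with equality only if $y\in Wx$.
\item If $x,y$ are $L$-dominant then $\conv(W_Lx)+y\subset\conv(W_L(x+y))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), equality means that no coroot takes opposite signs on $x$ and $y$.

For (2) we may assume that $x$ and $y$ are dominant. Then $x-y=\sum_{\alpha\in\Delta}c_\alpha\alpha$ with $c_\alpha\ge0$. On the dominant chamber $h$ is the pairing with the sum of the positive coroots, so $h(x)-h(y)=2\sum_\alpha c_\alpha$.

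For (3) we compare support functions. Let $\ell$ be a linear form and $\ell^+$ its $L$-dominant conjugate under $W_L$. On the left-hand side $\ell$ is at most $\ell^+(x)+\ell^+(y)$, and this is its maximum on the right-hand side.
\end{proof}

\subsection{Proof of Proposition \ref{prop:extremal}}
\begin{enumerate}
\item Let $\xi$ be a weight of $\nabla(\nu)$. By Lemma \ref{lem:convex}(3) we have $\xi+\varepsilon\rho\in\conv(W(\nu+\varepsilon\rho))$. So by Lemma \ref{lem:convex}(2) we have $h_\varepsilon(\xi)\le h_\varepsilon(\nu)$, and in case of equality $\xi+\varepsilon\rho=u\nu+\varepsilon u\rho$ for some $u\in W$. As $\varepsilon$ is irrational this forces $u\rho=\rho$. Hence $u=1$ and $\xi=\nu$.

\item Put $w=w_\nu$. Since $\nu\notin\Omega$ there is an $\alpha\in\Delta$ with
\[
\la w^{-1}(\nu+\varepsilon\rho),\alpha^\vee\ra>pn_\alpha.
\]
Put $\varpi=w\varpi_\alpha$ and $\nu'=\nu-p\varpi$. Then $\nu'+\varepsilon\rho$ lies in the same open chamber as $\nu+\varepsilon\rho$, and $\varpi$ lies in its closure. In particular $w_{\nu'}=w$, so that $\nu'$ is $L$-dominant. By Lemma \ref{lem:convex}(1)
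\begin{equation}\label{eq:additive}
h_\varepsilon(\nu)=h_\varepsilon(\nu')+ph(\varpi),
\end{equation}
and $h(\varpi)>0$.

Let $V$ be the simple $G$-module of highest weight $\sigma^{-1}\varpi_\alpha$. Its weights are of the form $\sigma^{-1}y$ with $y\in\conv(W\varpi)$, and $y=\varpi$ occurs with multiplicity one. The corresponding weights of $\varphi^\ast V$ are the $py$.

Let $x$ be a weight of $\Lambda(\nu')$. By (1) and Lemma \ref{lem:convex}(2) we have
\begin{equation}\label{eq:both}
h_\varepsilon(x)\le h_\varepsilon(\nu'),\qquad h(y)\le h(\varpi).
\end{equation}
Using Lemma \ref{lem:convex}(1) and \eqref{eq:additive} we find
\[
h_\varepsilon(x+\sigma^{-1}y)\le h_\varepsilon(\nu')+h(\varpi)<h_\varepsilon(\nu).
\]
This proves (a). In the same way
\[
h_\varepsilon(x+py)\le h_\varepsilon(x)+ph(y)\le h_\varepsilon(\nu).
\]
Suppose that equality holds throughout. Then both inequalities in \eqref{eq:both} are equalities, so $x=\nu'$ and $y\in W\varpi$. By Lemma \ref{lem:convex}(1) the weight $y$ lies in the closed chamber containing $\nu'+\varepsilon\rho$. This chamber meets $W\varpi$ only in $\varpi$, so $y=\varpi$.

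Thus $\nu$ is a weight of $\Lambda(\nu')\otimes\varphi^\ast V$ of multiplicity one, and $h_\varepsilon$ is strictly smaller on all other weights. Exactly one composition factor $\Lambda(\xi)$ has $\nu$ as a weight. By (1) it satisfies $h_\varepsilon(\xi)\ge h_\varepsilon(\nu)$, so $\xi=\nu$. The highest weights of the remaining factors differ from $\nu$. This proves (b).\qed
\end{enumerate}

\end{document}
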